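\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\TY}{\mathbf{T}_Y}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Coh}{\mathbf{Coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

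\begin{document}

\title[Twisted cubics and stable objects]{Twisted cubics on a cubic fourfold and stable objects: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahoz, Lehn, Macr\`i and Stellari described the symplectic eightfold $Z$ of a cubic fourfold without planes, and its blow-up $Z'$, in terms of Gieseker, tilt and Bridgeland stability. We give a simpler proof of all parts of their theorem.

Linear syzygies provide an inverse to the classifying map of $Z'$. The stability of the rank six aCM bundles follows from the description of the linear subspaces of a Grassmannian, and the tilt wall is treated by hand. The objects parametrized by $Z$ are Bridgeland stable because $Z$ would otherwise be birational to a product of two fourfolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Rational curves of low degree on a cubic fourfold give rise to irreducible holomorphic symplectic (IHS) varieties. Let $Y\subset\PP^5$ be a smooth cubic fourfold containing no plane. Lehn, Lehn, Sorger and van Straten \cite{LLSvS} showed that the space of generalized twisted cubics on $Y$ is a $\PP^2$-bundle over an eightfold $Z'$, and that $Z'$ is the blow-up of an IHS variety $Z$ along a copy of $Y$.

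The homological source of the symplectic form is the K3 category \cite{Ku}
\[
\TY=\langle\cO_Y,\cO_Y(1),\cO_Y(2)\rangle^\perp\subset\Db(Y).
\]
Addington and Lehn \cite{AL} identified the points of $Z$ with objects of $\TY$. Shinder and Soldatenkov \cite{SS} described an open subset of $Z$ as a moduli space of stable sheaves. The global statement below is due to Lahoz, Lehn, Macr\`i and Stellari \cite{LLMS}, and the purpose of this paper is to prove it more simply. We write $H$ for the hyperplane class and call $Y$ \emph{very general} if $H^4(Y,\ZZ)\cap H^{2,2}(Y)=\ZZ H^2$.

\begin{mainthm}[\cite{LLMS}]
Let $Y$ be a smooth cubic fourfold without planes, and set
\begin{gather*}
\bv_1=(0,0,H^2,0,-\tfrac14H^4),\qquad \bv_2=(3,0,-H^2,0,\tfrac14H^4),\\
\bv_3=(6,-3H,-\tfrac12H^2,\tfrac12H^3,\tfrac18H^4).
\end{gather*}
\begin{enumerate}
\item[\rm(1)] The moduli space of Gieseker stable sheaves with Chern character $\bv_1$ has an irreducible component isomorphic to $Z'$.
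\item[\rm(2a)] So does the moduli space of Gieseker stable torsion free sheaves with Chern character $\bv_2$.
\item[\rm(2b)] For $Y$ very general, the moduli space of tilt-stable objects with Chern character $\bv_2$ has an irreducible component isomorphic to $Z'$ on one side of a wall, and one isomorphic to $Z$ on the other side. Crossing the wall induces the contraction $Z'\to Z$.
\item[\rm(2c)] For $Y$ very general, a moduli space of Bridgeland stable objects in $\TY$ with Chern character $\bv_2$ is isomorphic to $Z$.
\item[\rm(3)] The moduli space of Gieseker stable aCM bundles with Chern character $\bv_3$ has an irreducible component birational to $Z$.
\end{enumerate}
\end{mainthm}

We use the same objects as \cite{LLMS}. For a curve $C$ on a cubic surface $S\subset Y$, these are the sheaf $L_C=\cI_{C/S}(2)$, its first two syzygy sheaves $F_C$ and $M_C$ (the latter up to a twist), and the projection $E_C$ of $F_C$ to $\TY$. What changes is the treatment of the four difficult steps.

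For Part (1), \cite{LLMS} computes in coordinates a first order deformation transverse to the exceptional divisor of $Z'$. We construct the inverse morphism instead. As in \cite{LLSvS}, a curve is determined by a pencil of linear syzygies of $L_C$, and we observe that this makes sense in families of sheaves. Part (2a) is then an easy consequence.

For Part (3), \cite{LLMS} filters $M_C$, proves that an auxiliary sheaf is stable, and distinguishes eight cases. We use that $M_C$ and $M_C^\vee(-1)$ lie in trivial bundles. A destabilizing subsheaf would then have linear Pl\"ucker coordinates, and such sheaves are easy to describe. This shows that $M_C$ is even slope stable.

For Part (2b), we take from \cite{LLMS} the wall, the test line $\beta=-1$ and the use of Simpson's theorem. Their computer searches are replaced by two applications of the Bogomolov inequality and one divisibility. A single lemma gives stability beyond the wall for all the objects $E_C$.

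For Part (2c), we begin as in \cite{LLMS} and \cite[Appendix A]{BLMS}: by a lemma of Mukai, an unstable $E_C$ has two stable factors of square $2$. To exclude this, \cite{LLMS} classifies the factors in terms of lines on $Y$ and compares their phases for the stability conditions of \cite{BLMS}. We do not need to know what the factors are. Letting them vary would make $Z$ birational to a product, which contradicts $h^{2,0}(Z)=1$. Li, Pertusi and Zhao \cite{LPZ} proved Part (2c) for every $Y$ without planes, by analyzing three walls for modules over a Clifford algebra on $\PP^3$. We neither use nor recover that extension.

Like \cite{LLMS}, we rely on \cite{LLSvS} for the construction of $Z$ and $Z'$. The other results that we quote are general ones about stability and moduli, and none of them concerns twisted cubics.

\subsection*{Plan of the paper}
Section~\ref{sec:curves} embeds $Z'$ in the moduli space of the sheaves $L_C$. Parts (1) and (2a) are proved in Section~\ref{sec:F}, Part (3) in Section~\ref{sec:M}, Part (2b) in Section~\ref{sec:tilt}, and Part (2c) in Section~\ref{sec:Br}.

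\subsection*{Notation}
The ground field is $\CC$, and $\cO=\cO_Y$. For a sheaf $G$ we write $c_1(G)=(\deg G)H$ and $\mu(G)=\deg G/\rk G$, with $\mu=+\infty$ for torsion sheaves. A sheaf is \emph{acyclic} if all its cohomology groups vanish, including $H^0$. We denote by $\mM(\bv)$ the moduli space of Gieseker stable sheaves with Chern character $\bv$; see \cite{HL}. Irreducible components carry the reduced structure.

\section{Twisted cubics and their ideals}\label{sec:curves}

We recall the geometry of $Z'$ and show that it parametrizes the sheaves $L_C$.

\subsection{The eightfolds $Z$ and $Z'$}
A \emph{generalized twisted cubic} is a flat limit of twisted cubics. It spans a $\PP^3$. By \cite{PS} and \cite[\S1]{LLSvS}, the generalized twisted cubics in $\PP^3$ are the curves of the following two types.
\begin{itemize}
\item \emph{aCM curves.} The ideal is generated by the $2\times2$ minors of a $3\times2$ matrix $A_0$ of linear forms, and these minors have no common factor. The columns of $A_0$ freely generate the relations among the minors.
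\item \emph{Non-CM curves.} In suitable coordinates the ideal is $(x_0^2,x_0x_1,x_0x_2,h)$, where $h(x_1,x_2,x_3)$ is a non-zero cubic in $(x_1,x_2)^2$. There is an embedded point at $y=[0:0:0:1]$.
\end{itemize}

\begin{thm}[{\cite[Theorems A and B, \S4]{LLSvS}; see also \cite[\S1]{AL}}]\label{thm:LLSvS}
The generalized twisted cubics on $Y$ form a smooth irreducible projective variety $M_3$ of dimension ten. There are morphisms
\[
M_3\xrightarrow{\ a\ }Z'\xrightarrow{\ b\ }Z,
\]
where $Z$ is a projective IHS eightfold, $b$ is the blow-up along an embedding $j\colon Y\to Z$, and $a$ is a $\PP^2$-bundle. Curves in the same fiber of $a$ have the same span. If $C$ is aCM, then $b(a(C))\notin j(Y)$. If $C$ is non-CM with embedded point $y$, then $b(a(C))=j(y)$.
\end{thm}

Let $C\in M_3$, and let $S=\{g=0\}$ be the cubic surface cut out by $Y$ on the span $\PP^3$ of $C$. It is integral, since $Y$ contains no plane. The sheaf
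\[
L_C:=\cI_{C/S}(2)
\]
is torsion free of rank one on $S$, so it is Gieseker stable on $Y$.

Suppose that $C$ is aCM. Expressing $g$ in terms of the minors of $A_0$ gives a third column, and hence a $3\times3$ matrix $A$ of linear forms with $\det A=g$. We obtain an exact sequence
\begin{equation}\label{eq:res}
0\to\cO_{\PP^3}(-1)^{3}\xrightarrow{\ A\ }\cO_{\PP^3}^{3}\to L_C\to0.
\end{equation}
Suppose that $C$ is non-CM. As $g$ is irreducible, it is a non-zero multiple of $h$ modulo the three quadrics. Hence
\begin{equation}\label{eq:nonCM}
g\in(x_0,x_1,x_2)^2\qquad\text{and}\qquad L_C\cong\cI_{y/S}(1).
\end{equation}

In both cases these descriptions show that $L_C$ is globally generated and that $L_C(-1)$ is acyclic. They also show that $h^0(L_C)=3$ and $h^0(L_C(1))=9$, with no higher cohomology. In the aCM case $L_C(-2)$ is acyclic as well.

The sheaves $L_C$ form a flat family over $M_3$, so their Chern character can be computed from \eqref{eq:res}. Since $\ch_2(L_C)=H^2$, Grothendieck--Riemann--Roch for $Y\subset\PP^5$ gives
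\[
\ch(L_C)=\frac{3(1-e^{-H})^3}{1-e^{-3H}}=H^2-\tfrac14H^4=\bv_1.
\]
Let $\psi\colon M_3\to\mM(\bv_1)$ be the classifying morphism.

\subsection{Recovering the curves from the sheaf}
The following description of the curves comes from \cite[\S3]{LLSvS}.

\begin{lem}\label{lem:syz}
Let $L=L_C$. The multiplication map
\[
H^0(L)\otimes H^0(\cO_{\PP^3}(1))\to H^0(L(1))
\]
is surjective with a three-dimensional kernel $K$. A two-dimensional subspace of $K$ gives a $3\times2$ matrix of linear forms, whose minors cut out a subscheme of $S$. The subschemes obtained in this way are exactly the curves $C'\in M_3$ with $L_{C'}\cong L$.
\end{lem}

\begin{proof}
If $C$ is aCM, the map is surjective by \eqref{eq:res}, and the columns of $A$ are a basis of $K$. After any change of this basis, the minors of the first two columns have no common factor, because such a factor would divide $g$. So they define an aCM curve $C'\subset S$, and $L_{C'}\cong\operatorname{coker}A=L$.

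If $C$ is non-CM, then $H^0(L)=V:=\langle x_0,x_1,x_2\rangle$ by \eqref{eq:nonCM}. The map is surjective, and $K=\Lambda^2V$ is the space of Koszul relations. A two-dimensional subspace of $K$ has the form $x\wedge V$ with $0\ne x\in V$, and its minors span $xV$. The restriction of $g$ to the plane $x=0$ is non-zero and singular at $y$. So $(xV,g)$ defines a non-CM curve $C'$, and $L_{C'}\cong\cI_{y/S}(1)$.

In both cases $C$ itself is among the curves obtained. The construction depends only on the isomorphism class of $L$, so it also produces every $C'$ with $L_{C'}\cong L$.
\end{proof}

\begin{prop}\label{prop:embed}
We have $\psi=f\circ a$ for a closed immersion $f\colon Z'\to\mM(\bv_1)$.
\end{prop}

\begin{proof}
Let $J$ be the image of $\psi$ with the reduced structure, and let $J'\to J$ be an \'etale cover carrying a universal sheaf. The spaces $H^0(L)$ and $H^0(L(1))$ form vector bundles on $J'$. The linear forms vanishing on the support of $L$ are the kernel of
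\[
H^0(\cO(1))\to\Hom\bigl(H^0(L),H^0(L(1))\bigr).
\]
This map has constant rank, so the spans of the supports form a $\PP^3$-bundle in $\PP^5\times J'$. The spaces $K$ then form a vector bundle of rank three. Let $\Pi\to J'$ be the $\PP^2$-bundle of its two-dimensional subspaces.

Lemma~\ref{lem:syz} gives a family of generalized twisted cubics over $\Pi$. It is flat, because $\Pi$ is reduced and the Hilbert polynomial is constant. We get a morphism $\rho\colon\Pi\to M_3$ over $J$, which maps each fiber of $\Pi\to J'$ onto a fiber of $\psi$. In particular, the fibers of $\psi$ are irreducible of dimension at most two.

Take a twisted cubic on a smooth linear section $S$ of $Y$. The fiber of $a$ through it consists of curves on $S$, all aCM by \eqref{eq:nonCM}. They are linearly equivalent divisors, since $H^1(\cO_S)=0$. Thus $\psi$ contracts one fiber of $a$. It contracts all of them, because the pull-back of an ample class has the same degree on each. Hence $\psi=f\circ a$ for a morphism $f\colon Z'\to J$, and $f$ is bijective by the previous paragraph.

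Composing local sections of $\Pi\to J'$ with $a\circ\rho$ gives sections of $f$ \'etale locally on $J$. Such a section is a surjective closed immersion into a reduced scheme. So $f$ is an isomorphism onto $J$.
\end{proof}

\section{$Z'$ as a moduli space of sheaves}\label{sec:F}

After two preliminary subsections, we pass from $L_C$ to its first syzygy sheaf and prove Parts (1) and (2a) together.

\subsection{Simple objects and the Kuznetsov component}
Since $\omega_Y=\cO(-3)$, an object $G$ lies in $\TY$ if and only if $G$ and $G(-1)$ are acyclic and $\RHom(G,\cO(-1))=0$. The Serre functor of $\TY$ is $[2]$, see \cite{Ku}. So if $G\in\TY$ and $\Ext^{<0}(G,G)=0$, then
\begin{equation}\label{eq:ext}
\ext^1(G,G)=2\hom(G,G)-\chi(G,G).
\end{equation}

Let $\mS$ be the moduli space of objects $G\in\Db(Y)$ with $\Ext^{<0}(G,G)=0$ and $\Hom(G,G)=\CC$. By \cite{In,Li}, it is an algebraic space locally of finite type, with tangent spaces $\Ext^1(G,G)$ and with universal objects \'etale locally. The spaces $\mM(\bv)$ are open in $\mS$, and so is the locus $\mS_{\mathbf T}$ of objects of $\TY$.

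\begin{lem}\label{lem:open}
Let $X$ be a smooth eightfold and $X\to\mS$ an injective morphism. If $\ext^1(G,G)=8$ for all $G$ in the image, then the morphism is an open immersion.
\end{lem}

\begin{proof}
By injectivity, $\mS$ has dimension at least eight at each point of the image. So it is smooth of dimension eight there. An injective holomorphic map between manifolds of equal dimension is a local isomorphism. The morphism is therefore \'etale and injective.
\end{proof}

\subsection{Subsheaves of trivial bundles}
The next lemma underlies the stability of all the torsion free sheaves that we meet.

\begin{lem}\label{lem:plucker}
Let $V$ be a vector space and $G\subset V\otimes\cO$ a saturated subsheaf of rank $r\ge1$.
\begin{enumerate}[\rm(i)]
\item We have $\deg G\le0$, with equality only if $G=V'\otimes\cO$ for a subspace $V'\subset V$.
\item If $\deg G=-1$, $r\ge2$ and $H^0(G)=0$, then there is an exact sequence
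\[
0\to G\to\cO^{r+1}\to\cI_{\Gamma/Y}(1)\to0\qquad\text{with }\dim\Gamma\le1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Being saturated, $G$ is determined by the rational map $Y\dashrightarrow\operatorname{Grass}(r,V)$ that sends a general point to the fiber of $G$. The non-zero map $\det G\to\Lambda^rV\otimes\cO$ shows that its Pl\"ucker coordinates are forms of degree $-\deg G$. This proves (i).

In (ii) the Pl\"ucker coordinates define a linear map $\CC^6\to\Lambda^rV$. The Grassmannian is cut out by quadrics, and $Y$ lies on no quadric. So the whole image of this map consists of decomposable vectors. It is classical that the $r$-planes in a linear subspace of the Grassmannian either contain a common $(r-1)$-plane or lie in a common $(r+1)$-plane $V'$. The first alternative would give a non-zero section of $G$.

Hence $G\subset V'\otimes\cO$. The quotient is torsion free of rank one and degree one, so it has the form $\cI_{\Gamma/Y}(1)$. Since $H^0(G)=0$, the scheme $\Gamma$ is cut out on $Y$ by $r+1\ge3$ independent linear forms. As $Y$ contains no plane, $\dim\Gamma\le1$.
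\end{proof}

\subsection{The first syzygy sheaf}
Define $F_C$ by the evaluation sequence
\begin{equation}\label{eq:F}
0\to F_C\xrightarrow{\ \iota\ }\cO^{3}\to L_C\to0.
\end{equation}
Then $\ch(F_C)=\bv_2$, and $F_C$ and $F_C(-1)$ are acyclic. If $C$ is aCM, then $F_C(-2)$ is acyclic too, so $F_C\in\TY$. From \eqref{eq:F}, Serre duality and \eqref{eq:res} we get
\begin{equation}\label{eq:chi}
\chi(F_C,F_C)=-\chi(L_C,F_C)=\chi(L_C,L_C)-3\chi(L_C(-3))=3-9=-6.
\end{equation}

Call a torsion free sheaf \emph{$2$-stable} if the pair $(\mu,\,H^2\ch_2/\rk)$ is lexicographically smaller for every non-zero subsheaf of smaller rank. This implies Gieseker stability. The following is a condensed form of the argument in \cite[Proposition 2.5]{LLMS}; see also \cite{SS}.

\begin{lem}\label{lem:F}
The sheaf $F_C$ is $2$-stable for every $C\in M_3$.
\end{lem}

\begin{proof}
Let $G\subset F_C$ have rank $r\in\{1,2\}$ and degree $\ge0$. By Lemma~\ref{lem:plucker}(i), $\deg G=0$ and the saturation of $G$ in $\cO^3$ is $V'\otimes\cO$. The sheaf $(V'\otimes\cO)/G$ is supported in codimension at least two. It surjects onto the image of $V'\otimes\cO$ in $L_C$, which is non-zero and hence has support $S$. Therefore
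\[
H^2\ch_2(G)/r\le-3/r<-1=H^2\ch_2(F_C)/3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Parts (1) and (2a) of the Main Theorem]
Taking the kernel of the evaluation map defines a morphism $\kappa$ from an open neighborhood of $f(Z')$ in $\mM(\bv_1)$ to $\mM(\bv_2)$.

Since $S$ has codimension two, every map $F_C\to\cO^3$ extends uniquely to an endomorphism of $\cO^3$. In particular $L_C\cong F_C^{\vee\vee}/F_C$, as noted in \cite{AL}, so $\kappa$ is injective on $f(Z')$. Its differential at $L_C$ is also injective. Indeed, suppose that a first order deformation of $L_C$ induces the trivial deformation $F_C[\varepsilon]$. The inclusion $F_C[\varepsilon]\to\cO^3[\varepsilon]$ then has the form $(1+\varepsilon\theta)\circ\iota$ for a constant matrix $\theta$, and its cokernel is the trivial deformation of $L_C$.

Thus $f$ and $\kappa\circ f$ are both closed immersions of the eightfold $Z'$. For $C$ aCM, \eqref{eq:ext} and \eqref{eq:chi} give
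\[
\ext^1(L_C,L_C)\le\ext^1(F_C,F_C)=8.
\]
So both images are irreducible components.
\end{proof}

\section{$Z$ and the moduli space of stable aCM bundles}\label{sec:M}

In this section all curves are aCM. By Part (2a), the sheaves $F_C$ are then parametrized by $Z\setminus j(Y)$.

\subsection{The second syzygy sheaf}
Let the span of $C$ be $\{x_4=x_5=0\}$, and let $R$ be the homogeneous coordinate ring of $Y$. The cokernel of $A$ over $\CC[x_0,\dots,x_3]$ has depth three. As an $R$-module it is presented by the $3\times9$ matrix $(A\mid x_4\mathrm{Id}\mid x_5\mathrm{Id})$. Define $M_C$ by the resulting exact sequence
\begin{equation}\label{eq:M4}
0\to M_C\to\cO^{9}\xrightarrow{\ (A\mid x_4\mathrm{Id}\mid x_5\mathrm{Id})\ }\cO(1)^{3}\to L_C(1)\to0.
\end{equation}

\begin{lem}\label{lem:M}
The sheaf $M_C$ is an aCM bundle in $\TY$ with Chern character $\bv_3$. For any two aCM curves, $\RHom(M_C,M_{C'})\cong\RHom(F_C,F_{C'})$.
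\end{lem}

\begin{proof}
The ring $R$ is Cohen--Macaulay of dimension five, so a second syzygy of a module of depth three is maximal Cohen--Macaulay. Hence $M_C$ is locally free and its twists have no intermediate cohomology; that is, it is an aCM bundle.

By the surjectivity in Lemma~\ref{lem:syz}, $F_C(1)$ has no higher cohomology and $h^0(F_C(1))=18-9=9$. The nine columns in \eqref{eq:M4} are linearly independent, so we have
\begin{equation}\label{eq:M}
0\to M_C\to H^0(F_C(1))\otimes\cO\to F_C(1)\to0.
\end{equation}
It follows that $\ch(M_C)=9-e^H\bv_2=\bv_3$ and that $M_C$, $M_C(-1)$ and $M_C(-2)$ are acyclic. Finally, $\RHom(\cO,M_{C'})=0$ and $\RHom(F_C(1),\cO)=0$, so \eqref{eq:M} gives
\[
\RHom(M_C,M_{C'})\cong\RHom(F_C(1),M_{C'})[1]\cong\RHom(F_C(1),F_{C'}(1)).\qedhere
\]
\end{proof}

\subsection{Stability}

\begin{lem}\label{lem:bound}
Let $M$ be an aCM bundle with $H^0(M)=0$ which is a saturated subsheaf of a trivial bundle. Then every non-zero subsheaf $G\subset M$ satisfies $\deg G\le-\min(\rk G,2)$.
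\end{lem}

\begin{proof}
We may assume that $G$ is saturated. As it has no sections, $\deg G\le-1$ by Lemma~\ref{lem:plucker}(i). Suppose that $\deg G=-1$ and $r=\rk G\ge2$. Lemma~\ref{lem:plucker}(ii) gives an exact sequence
\[
H^0(M)^{r+1}\to\Hom(G,M)\to\Ext^1(\cI_{\Gamma/Y}(1),M).
\]
Since $M$ is locally free and $\Gamma$ has codimension at least three, the last group is $H^1(M(-1))=0$. Thus $\Hom(G,M)=0$, which is absurd.
\end{proof}

\begin{prop}\label{prop:M}
The bundle $M_C$ is slope stable.
\end{prop}

\begin{proof}
Lemma~\ref{lem:bound} applies to $M_C$ by \eqref{eq:M}. We claim that it also applies to $M_C^\vee(-1)$. This bundle is aCM by Serre duality, and it has no sections because $M_C\in\TY$.

The matrices $A$, $x_4\mathrm{Id}$, $x_5\mathrm{Id}$ commute, and their Koszul complex is exact wherever $x_4$ or $x_5$ is non-zero. It thus provides a map $\cO(-1)^9\to M_C$ which is surjective outside $S$. Dually, $M_C^\vee(-1)\to\cO^9$ is a subbundle outside $S$. It is saturated, since it is reflexive and $S$ has codimension two. This proves the claim.

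Now $\mu(M_C)=-\frac12$. Subsheaves of rank at most three have slope at most $-\frac23$, so they do not destabilize. A saturated subsheaf of rank four or five has a torsion free quotient $Q$ of rank at most two. The subsheaf $Q^\vee(-1)\subset M_C^\vee(-1)$ has slope at most $-1$. Hence $\mu(Q)\ge0$, and such subsheaves do not destabilize either.
\end{proof}

\begin{proof}[Proof of Part (3) of the Main Theorem]
The sequence \eqref{eq:M} can be formed in families, so $F_C\mapsto M_C$ defines a morphism $Z\setminus j(Y)\to\mM(\bv_3)$. If $M_C\cong M_{C'}$, then $\Hom(F_C,F_{C'})\ne0$ by Lemma~\ref{lem:M}, and so $F_C\cong F_{C'}$ by stability. The same lemma gives $\ext^1(M_C,M_C)=8$. By Lemma~\ref{lem:open} the morphism is an open immersion. The closure of its image in the locus of aCM bundles is the required component.
\end{proof}

\section{$Z$ as a moduli space of tilt-stable objects}\label{sec:tilt}

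From now on $Y$ is very general. We find the first wall for $\bv_2$ and follow the sheaves $F_C$ across it.

\subsection{Tilt-stability}
Let $\alpha>0$ and $\beta\in\RR$. The heart $\Coh^\beta(Y)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that all non-zero subsheaves of $\cH^{-1}(E)$ have $\mu\le\beta$ and all non-zero quotients of $\cH^0(E)$ have $\mu>\beta$. With $\ch^\beta=e^{-\beta H}\ch$, the tilt slope is
\[
\nu=\nu_{\alpha,\beta}=\frac{H^2\ch_2^\beta-\frac{\alpha^2}{2}H^4\ch_0}{H^3\ch_1^\beta}.
\]
The denominator is non-negative on the heart, and $\nu=+\infty$ when it vanishes. An object $E$ of the heart is \emph{stable} if $\nu(A)<\nu(E/A)$ for all subobjects $0\ne A\subsetneq E$, and \emph{semistable} if the weak inequalities hold. When $\nu(E)$ is finite, semistability means that $\nu(A)\le\nu(E)$ for all such $A$.

Write $\ch(E(1))=(r,cH,dH^2,\dots)$ and $w(E)=(r,c,d)$. Since $c_2(E(1))\in\ZZ H^2$, we have
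\begin{equation}\label{eq:int}
r,c\in\ZZ,\qquad d\in\tfrac c2+\ZZ.
\end{equation}
The class $\bv_2$ has $w=(3,3,\frac12)$, and $w(\cO(-1))=(1,0,0)$. Following \cite{LZ,FT}, we straighten the walls by putting $t=\beta+1$ and $s=\frac12(\alpha^2+t^2)$. Then
\begin{equation}\label{eq:nu}
\nu+t=\frac{d-sr}{c-tr}.
\end{equation}
We work in the region $\beta<0$, that is, $t<1$ and $s>t^2/2$. The \emph{numerical walls} for $\bv_2$ are the intersections of this region with the lines through the point $(t,s)=(1,\frac16)$.

We use the following standard properties. They can be found in \cite[\S7]{BMT}, \cite[\S\S2--3 and Appendix B]{BMS}, \cite[Proposition 14.2]{Br} and \cite[\S4]{FT}. They do not depend on the dimension; see \cite[\S2]{BLMS} and \cite{LM} for treatments in arbitrary dimension.

\begin{enumerate}[\rm(T1)]
\item Semistable objects satisfy $\Delta:=c^2-2rd\ge0$. The object $\cO(-1)[1]$ is stable for $\beta>-1$.
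\item For fixed $\beta<0$, an object of class $\bv_2$ is stable for all $\alpha\gg0$ if and only if it is a $2$-stable sheaf.
\item For an object of class $\bv_2$, stability is an open condition and semistability a closed condition on $(\alpha,\beta)$. Both are constant along each numerical wall. Both are also constant on the chambers cut out by a locally finite set of numerical walls, which is independent of the object.
\item If $E$ has class $\bv_2$ and is strictly semistable on a numerical wall $W$, there is an exact sequence $0\to A\to E\to B\to0$ whose terms are semistable of the same slope at every point of $W$. If $E$ is not stable in an adjacent chamber, the sequence can be chosen with $\nu(A)\ge\nu(B)$ in that chamber near $W$.
\end{enumerate}

We also need Simpson's theorem \cite[Theorem 2]{Si}: a reflexive slope semistable sheaf with $H^3\ch_1=H^2\ch_2=0$ is an extension of stable bundles with vanishing Chern classes. Such bundles are flat. Since $Y$ is simply connected, the sheaf is trivial.

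\subsection{The wall}
Let $W_0$ be the numerical wall on which $\bv_2$ and $\cO(-1)[1]$ have the same slope. It is the segment $s=t/6$, $0<t<\frac13$, or the semicircle $\alpha^2+(\beta+\frac56)^2=\frac1{36}$. Let $\cC_+$ be the region $s>t/6$ outside it, and let $\cC_-$ be the chamber immediately inside it.

\begin{lem}\label{lem:outside}
An object of class $\bv_2$ is stable at a point of $\cC_+$ if and only if it is a Gieseker stable sheaf.
\end{lem}

\begin{proof}
We first show that no object of class $\bv_2$ is strictly semistable at a point with $t=0$. Otherwise the objects $A$ and $B$ of (T4) both have $c>0$. So their classes are $(r,1,d)$ and $(3-r,2,\frac12-d)$ in some order, with $d\in\frac12+\ZZ$. By \eqref{eq:nu}, equality of slopes reads
\[
d-\tfrac16=s(r-1),\qquad s>0.
\]
If $d\ge\frac12$, then $r\ge2$, and the first class has $\Delta=1-2rd<0$. If $d\le-\frac12$, then $r\le0$, and the second class has $\Delta=4-2(3-r)(\frac12-d)<0$. Both contradict (T1).

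Every numerical wall in $\cC_+$ meets the line $t=0$. By (T3) and (T2), stability in $\cC_+$ is therefore equivalent to $2$-stability. Finally, a Gieseker stable sheaf of class $\bv_2$ which is not $2$-stable would have a subsheaf with $w=(r,r,r/6)$ and $r\in\{1,2\}$. This is excluded by \eqref{eq:int}.
\end{proof}

\begin{lem}\label{lem:inside}
Let $E$ be an object of class $\bv_2$ which is semistable on $W_0$. If $\Hom(E,\cO(-1)[1])=0$, then $E$ is stable in $\cC_-$.
\end{lem}

\begin{proof}
Suppose not. By (T3) and (T4) there is a sequence $0\to A\to E\to B\to0$ along $W_0$, with $\nu(A)\ge\nu(B)$ just inside. Let $(r,c,d)$ be the class of $A$ or $B$. Equality of slopes on $W_0$ reads $d=c/6$, so $3$ divides $c$ by \eqref{eq:int}. Letting $t\to0$ in $c-tr>0$ gives $c\ge0$. Hence one of the two classes is $(-k,0,0)$ with $k>0$. Inside $W_0$ this class has smaller slope than $E$, because
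\[
\frac st<\frac16<\frac{1/6-s}{1-t}.
\]
So it is the class of $B$.

Put $G=\cH^{-1}(B)$ and $Q=\cH^0(B)$. The object $B$ lies in $\Coh^\beta(Y)$ for all $-1<\beta<-\frac23$. Thus all subsheaves of $G(1)$ have degree at most $0$. Also $\deg Q(1)\ge0$, with equality only if $Q$ is supported in codimension at least two. As $c(B)=0$, both $G(1)$ and $Q(1)$ have degree $0$. In particular $G$ is slope semistable of rank $k$. From $d(B)=0$ and the classical Bogomolov inequality we get
\[
0\le d(Q)=d(G)\le d(G^{\vee\vee})\le0.
\]
So $Q$ is supported in codimension at least three, and $G^{\vee\vee}\cong\cO(-1)^k$ by Simpson's theorem.

Choose a non-zero map $G[1]\to\cO(-1)[1]$. It extends to $B$, since $\Ext^2(Q,\cO(-1))=0$. Its composition with the epimorphism $E\to B$ is non-zero, a contradiction.
\end{proof}

\subsection{Crossing the wall}
Define $E_C$ as the right mutation of $F_C$ through $\cO(-1)$, that is, by the triangle
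\[
E_C\to F_C\to\RHom(F_C,\cO(-1))^\vee\otimes\cO(-1).
\]
Then $\RHom(E_C,\cO(-1))=0$, and $E_C$ and $E_C(-1)$ are acyclic. Thus $E_C\in\TY$. The construction works in families over $M_3$. If $C$ is aCM, then $E_C=F_C$.

Let $C$ be non-CM with embedded point $y$, and let $N_y$ be the kernel of the evaluation map $\cO^5\to\cI_{y/Y}(1)$. It has rank four and degree $-1$, and $y$ is the only point where it is not locally free. It has no sections, so it is slope stable by Lemma~\ref{lem:plucker}(i). By \eqref{eq:nonCM} there is an exact sequence
\[
0\to\cI_{S/Y}(1)\to\cI_{y/Y}(1)\to L_C\to0,
\]
which is exact on global sections. Taking kernels of the evaluation maps gives $0\to\cO(-1)\to N_y\to F_C\to0$. Hence $E_C$ is also the right mutation of $N_y$. As $\cO(-1)$ and $\cO(-2)$ are acyclic,
\[
\RHom(N_y,\cO(-1))\cong\RHom(\cO_y,\cO(-1))[2]\cong\CC[-2].
\]
For $-1<\beta<-\frac14$ we therefore have exact sequences in $\Coh^\beta(Y)$
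\begin{gather}
0\to N_y\to F_C\to\cO(-1)[1]\to0,\label{eq:before}\\
0\to\cO(-1)[1]\to E_C\to N_y\to0,\label{eq:after}
\end{gather}
the second being the unique non-split extension. In particular $\ch(E_C)=\bv_2$. The object $E_C$ is not a sheaf, it depends only on $y$, and it determines $y$.

\begin{prop}\label{prop:Z}
Every $E_C$ is stable in $\cC_-$. The assignment $C\mapsto E_C$ induces an open immersion $Z\to\mS_{\mathbf T}$, whose image is closed in the locus of objects of class $\bv_2$ that are stable in $\cC_-$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:F} and~\ref{lem:outside} and by (T3), every $F_C$ is semistable on $W_0$. For $C$ non-CM, all terms of \eqref{eq:before} and \eqref{eq:after} have the same finite slope on $W_0$. So the subobject $N_y$ is semistable there, and then so is the extension $E_C$. Since $E_C\in\TY$, Lemma~\ref{lem:inside} applies for all $C$.

A non-zero map between stable objects of class $\bv_2$ is an isomorphism. Indeed, it is injective, for otherwise its image would destabilize the target. Its cokernel is then an object of $\Coh^\beta(Y)$ with zero Chern character, and so vanishes.

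In particular $E_C$ is simple, and we get a morphism $M_3\to\mS_{\mathbf T}$. By Part (2a) and the description of $E_C$ above, its fibers are those of $u=b\circ a$. Since $u$ is proper and $u_*\cO_{M_3}=\cO_Z$, it descends to an injective morphism $Z\to\mS_{\mathbf T}$. (By proper base change, the morphism lifts to an affine chart of $\mS$ \'etale locally on $Z$, and there the descent is clear.) We have $\ext^1(E_C,E_C)=8$ by \eqref{eq:ext} and \eqref{eq:chi}. So $Z\to\mS_{\mathbf T}$ is an open immersion by Lemma~\ref{lem:open}.

As $M_3$ is proper, the set of $G\in\mS$ with $\Hom(E_C,G)\ne0$ for some $C$ is closed. By the second paragraph, the stable objects of class $\bv_2$ in this set are exactly the points of $Z$.
\end{proof}

\begin{proof}[Proof of Part (2b) of the Main Theorem]
In $\cC_+$ the moduli space of tilt-stable objects is $\mM(\bv_2)$, by Lemma~\ref{lem:outside}. It has $Z'$ as an irreducible component by Part (2a). In $\cC_-$ the moduli space contains $Z$ as an open and closed subspace, by Proposition~\ref{prop:Z}.

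When we cross $W_0$, the sheaf $F_C$ stays stable if $C$ is aCM. Otherwise it is destabilized by \eqref{eq:before} and replaced by the opposite extension \eqref{eq:after}. So the wall-crossing map is $F_C\mapsto E_C$, and by construction this is $b\colon Z'\to Z$.
\end{proof}

\section{$Z$ as a moduli space of Bridgeland stable objects}\label{sec:Br}

We regard $Z$ as an open subspace of $\mS_{\mathbf T}$ and show that all its points are Bridgeland stable. No further information about the objects $E_C$ is needed.

\subsection{Bridgeland stability}
Let $\Lambda$ be the numerical Grothendieck group of $\TY$, with the Mukai pairing $(\ ,\ )=-\chi$. We write $\bv(G)$ for the class of $G$. Since $Y$ is very general, $\Lambda$ is the lattice $A_2$, see \cite[\S2]{AT}. In particular it is even and positive definite of rank two.

Fix any Bridgeland stability condition $\sigma$ on $\TY$ whose central charge $\Lambda\otimes\RR\to\CC$ is an isomorphism. These are the stability conditions considered in \cite{LLMS}, and they exist by \cite[Theorem 1.2]{BLMS}. Stability and phases $\phi$ now refer to $\sigma$. Semistable objects of the same phase have positively proportional classes, so a semistable object of primitive class is stable. Classes of square $2$ or $6$ are primitive.

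We use three results that go back to Mukai's work on K3 surfaces.
\begin{enumerate}[\rm(M1)]
\item If $A\to G\to B$ is an exact triangle in $\TY$ with $\Hom(A,B)=0$, then $\ext^1(A,A)+\ext^1(B,B)\le\ext^1(G,G)$ \cite[Lemma 2.5]{BB}.
\item The space $\mS_{\mathbf T}$ is smooth \cite[Theorem 1.4]{Pe}.
\item Let $\bv\in\Lambda$ be primitive. Suppose that a smooth integral projective variety $X\subset\mS_{\mathbf T}$ of dimension $\bv^2+2$ consists of stable objects of class $\bv$ and phase $\phi$. Then it contains all such objects \cite[Proposition A.7]{BLMS}.
\end{enumerate}

Part (i) of the next lemma is due to \cite[Appendix A]{BLMS} and \cite[\S6.2]{LLMS}.

\begin{lem}\label{lem:small}
\begin{enumerate}[\rm(i)]
\item Every non-zero $G\in\TY$ has $\ext^1(G,G)\ge4$. If equality holds, then $G$ is stable and $\bv(G)^2=2$.
\item The phase is locally constant on the set of stable points of $\mS_{\mathbf T}$.
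\end{enumerate}
\end{lem}

\begin{proof}
(i) If $G$ is semistable, then $\bv(G)\ne0$, and \eqref{eq:ext} gives $\ext^1(G,G)\ge2+\bv(G)^2\ge4$. Equality forces $\bv(G)^2=2$, and then $G$ is stable. If $G$ has $n$ Harder--Narasimhan factors, then $\ext^1(G,G)\ge4n$ by (M1) and induction.

(ii) Let $G$ be stable, and let $G'$ be a stable point near $G$. It has the same class, so $\phi(G)-\phi(G')\in2\ZZ$. By semicontinuity, $\Ext^i(G,G')=0$ for $i\notin\{0,1,2\}$. As $\chi(G,G')<0$, the group $\Ext^1(G,G')\cong\Ext^1(G',G)^\vee$ is non-zero. Hence $|\phi(G)-\phi(G')|\le1$, and the phases agree.
\end{proof}

\subsection{Stability of the objects parametrized by $Z$}

\begin{prop}\label{prop:stable}
Every object $E\in Z$ is $\sigma$-stable.
\end{prop}

\begin{proof}
Suppose that $E$ is not stable. Since $\bv(E)^2=6$, it is not semistable. Let $A$ be its first Harder--Narasimhan factor, and complete it to a triangle
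\[
A\to E\to B.
\]
Then $\Hom(A,B[i])=0$ for $i\le0$. As $\ext^1(E,E)=8$, (M1) and Lemma~\ref{lem:small}(i) show that $A$ and $B$ are stable with classes of square $2$. So $\phi(A)>\phi(B)$ and $(\bv(A),\bv(B))=1$.

\smallskip
\noindent\emph{Step 1: $\RHom(B,A)\cong\CC[-1]$.}
For $i\ge2$ we have $\Hom(B,A[i])=0$ by Serre duality. Let $\gamma\colon B\to A[i]$ with $i\le0$. The composition
\[
E\to B\xrightarrow{\ \gamma\ }A[i]\to E[i]
\]
vanishes: this is clear for $i<0$, and for $i=0$ it is a scalar of square zero. We have $\Hom(E,B[i-1])=0$, as the same holds with $A$ or $B$ in place of $E$. Hence already $E\to B\to A[i]$ vanishes. So $\gamma$ factors through a map $A[1]\to A[i]$, which is zero. Only $\Ext^1(B,A)$ remains, and its dimension is $(\bv(A),\bv(B))=1$. Being simple, $E$ is the unique non-split extension of $B$ by $A$.

\smallskip
\noindent\emph{Step 2: $Z$ is birational to a product.}
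Let $U_A$ and $U_B$ be connected open neighborhoods of finite type of $A$ and $B$ in $\mS_{\mathbf T}$. Their points have $\ext^1=4$ by \eqref{eq:ext}, so $U_A$ and $U_B$ are smooth and irreducible of dimension four by (M2). By Lemma~\ref{lem:small}, their points are stable of phases $\phi(A)$ and $\phi(B)$ respectively.

By semicontinuity, $\RHom(B',A')\cong\CC[-1]$ for all $(A',B')$ in an open neighborhood $U\subset U_A\times U_B$ of $(A,B)$. The unique non-split extensions
\begin{equation}\label{eq:HN}
A'\to E'\to B'
\end{equation}
form a family \'etale locally on $U$. After shrinking $U$, they define a morphism $U\to\mS_{\mathbf T}$ which sends $(A,B)$ to $E$. Since $Z$ is open in $\mS_{\mathbf T}$, we may assume that its image lies in $Z$. The morphism is injective, because \eqref{eq:HN} is the Harder--Narasimhan filtration of $E'$. As $U$ and $Z$ are irreducible of dimension eight, it is birational. Thus $Z$ is birational to $X_A\times X_B$, where $X_A$ and $X_B$ are smooth projective models of $U_A$ and $U_B$.

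\smallskip
\noindent\emph{Step 3: the contradiction.}
Spaces of holomorphic forms are birational invariants, and $H^0(Z,\Omega^1)=0$. So the K\"unneth formula gives
\[
H^0(Z,\Omega^2)=H^0(X_A,\Omega^2)\oplus H^0(X_B,\Omega^2).
\]
The left hand side is spanned by the symplectic form. On a dense open subset, this form is therefore pulled back from one of the two fourfolds. Then it is degenerate, which is absurd.
\end{proof}

\begin{proof}[Proof of Part (2c) of the Main Theorem]
By Proposition~\ref{prop:stable} and Lemma~\ref{lem:small}(ii), the points of $Z$ are stable of one phase $\phi$. The variety $Z$ is smooth, integral and projective of dimension $8=\bv(E_C)^2+2$. By (M3), the open subspace $Z\subset\mS_{\mathbf T}$ is the whole moduli space of $\sigma$-stable objects of phase $\phi$ with Chern character $\bv_2$.
\end{proof}

\end{document}
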